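\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\X}{\mathbb X}
\newcommand{\UU}{\mathbb U}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{coro}[theorem]{Corollary}

\begin{document}

\title[Boundary layers and sharp deviations for SPDEs]
{Boundary layers and sharp deviations for stochastic partial differential
equations under fast dynamical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


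\begin{abstract}
A stochastic reaction--diffusion equation is considered whose noisy
dynamical boundary condition relaxes on a short time scale $\e$. Wang and
Duan identified its effective limit and its normal deviations, in
probability and in dimension at most three. Here the solution is expanded
through order $\e$ in all moments. The second order term contains a
Gaussian boundary layer whose energy tends to exactly half the trace of
the boundary covariance. As a consequence, the normal approximation has
error of exact order $\e$ at a fixed time, and $\e\sqrt{\log(1/\e)}$
uniformly in time. Large deviations principles are proved on all scales
between $\sqrt\e$ and $1$, with and without conditioning on the interior
noise, and the two rate functions are shown to differ. The results hold
for cubic reactions and arbitrary trace class noises in dimension at most
three, and for dissipative polynomial reactions in every dimension when
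the noises are sufficiently integrable in space.
\end{abstract}

\maketitle

\section{Introduction}

A wall that stores heat, or a surface that adsorbs a chemical, has a
dynamics of its own. In a model this appears as a \emph{dynamical}
boundary condition, which involves the time derivative of the unknown.
Such a boundary is also where the system meets a fluctuating environment,
and it often reacts much faster than the interior. One would then like to
replace it by a static boundary condition, and to know the size and the
shape of the resulting error.

Parabolic equations with noise in a static boundary condition are studied
in \cite{DZ93,FW92,Sowers}, and their fast diffusion limits in
\cite{CF11,MB16}. For noise in a dynamical boundary condition see
\cite{CS04,OS}. The present paper concerns the system
\begin{equation}\label{model}
\begin{aligned}
du_\e&=[\Delta u_\e+f(u_\e)]\,dt+dW_1 &&\text{in } D,\\
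\e\,du_\e&=-[\p_\nu u_\e+u_\e]\,dt+\sqrt\e\,dW_2 &&\text{on }\Gamma_1,\\
u_\e&=0 &&\text{on }\Gamma_2,
\end{aligned}
\end{equation}
with initial value $u^0$, in a bounded domain $D\subset\R^N$. The Wiener
processes $W_1,W_2$ are independent, and their intensities are absorbed in
their covariances $Q_1,Q_2$. The effective solution $u$ solves
\eqref{model} with $\e=0$.

For $N\le3$ and $f$ of cubic type, Wang and Duan \cite{WD} proved that
$u_\e\to u$ in probability in $L^2(0,T;L^2(D))\cap C([0,T];H^{-1}(D))$.
They showed that $\e^{-1/2}(u_\e-u)$ converges in probability in
$L^2(0,T;L^2(D))$ to the solution $v$ of a linear equation with boundary
white noise. They also stated a large deviations principle for
$\e^{-\kappa}(u_\e-u)$, $0<\kappa<1/2$, in that space. These are
Theorems 5.2, 6.3 and 7.8 of \cite{WD}. We go beyond each of them, under
assumptions listed in \S2.

First, we prove the optimal strong rate $\sqrt\e$ for the reduction, and
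the convergence of the normal deviations, in all moments of the norm of
$C([0,T];L^2(D))$ (Theorems \ref{main1} and \ref{main2}).

Then we find the next term. For $f\in C^2$ and $t>0$,
\[
u_\e(t)=u(t)+\sqrt\e\,v(t)+\e\,[w(t)+\beta_\e(t)]+o(\e)
\quad\text{in } L^k(\Omega;L^2(D)),\quad k<\infty .
\]
Here $w$ is the term predicted by formal perturbation theory. The Gaussian
process $\beta_\e$ is missed by that theory: it concentrates on $\Gamma_1$
and tends to zero weakly, but not strongly. In fact
\[
\lim_{\e\to0}\e^{-2}\,\E\|u_\e(t)-u(t)-\sqrt\e\,v(t)\|_{L^2}^2
=\E\|w(t)\|_{L^2}^2+\tfrac12\Tr Q_2 .
\]
So if $Q_2\ne0$, the expansion in powers of $\sqrt\e$ with coefficients
independent of $\e$ stops at $v$. Uniformly in time, the error has exact
order $\e\sqrt{\log(1/\e)}$. See Theorem \ref{main2}.

Finally, we treat the large deviations of $(u_\e-u)/\delta_\e$, for
$\sqrt\e\ll\delta_\e\to0$ and for $\delta_\e=1$ (Theorem \ref{main3}). The
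rate function of \cite{WD} contains the random path $u$. We show that it
governs the law \emph{conditional on $W_1$}, in the uniform topology. We
also prove a principle for the unconditional law. If $Q_1$ is
nondegenerate and $\delta_\e\to0$, its rate function depends on $f$ only
through $\max f'$, and it differs from every conditional one
(Corollary \ref{univ}). In that case \cite[Theorem 7.8]{WD} is valid only
when read conditionally.

We know of no sharper result for \eqref{model} than those of \cite{WD}.
Compactness of the laws under a fast boundary equation was obtained
earlier in \cite{CS04}. Related stochastic limits are treated in
\cite{CDZ} for wave equations, in \cite{WRDH} for rapidly oscillating
Dirichlet data, and in \cite{AC} for rapidly switching Wentzell
conditions. For the deterministic linear equation in a half-space, Ishige,
Katayama and Kawakami \cite{IKK} obtain optimal rates for several
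diffusion limits from an explicit kernel. Their kernel bounds change
regime at times of order $\e^2$, which is also the time scale of
$\beta_\e$. The form of our unconditional rate function is familiar from
large deviations for mixtures \cite{DiZa,Big}. The difficulty here is that
excursions of $W_1$ of size $\delta_\e/\sqrt\e$ have finite cost, so the
reduction must be controlled along unbounded families of paths.

The plan is as follows. Section 2 sets up the problem and \S3 contains the
a priori estimates, which rest on resolvent bounds and comparison in place
of tightness. The boundary layer is analysed in \S4. The effective
dynamics, the normal deviations and the large deviations occupy \S5, \S6
and \S7.

\section{Problem formulation}

Let $D$ be bounded, connected and smooth. Let $\Gamma_1\neq\emptyset$ and
$\Gamma_2$ be disjoint open subsets of $\p D$ whose closures cover $\p D$.
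Fix $T>0$ and put $\ell=1+|\log\e|$. Positive constants $C$ and
$\vartheta$ may change from line to line and never depend on
$\e\in[0,1]$.

Write $H=L^2(D)$ and $K=L^2(\Gamma_1)$, both with norm $\|\cdot\|$, and
$\|\cdot\|_p$ for $L^p$ norms. For a Banach space $\mathcal B$ put
$L^p_T\mathcal B=L^p(0,T;\mathcal B)$, and let
\[
\cC=C([0,T];H),\qquad \cL=L^2_TH .
\]
Let $V=\{y\in H^1(D):y=0\text{ on }\Gamma_2\}$ and let $\g:V\to K$ be the
trace. Define $A:V\to V'$ and the norm of $V$ by
\[
\langle Ay,z\rangle=\langle\nabla y,\nabla z\rangle+\langle\g y,\g z\rangle,
\qquad \|y\|_V^2=\langle Ay,y\rangle .
\]
This norm is equivalent to the $H^1$ norm. Extend the outer normal $\nu$
to a smooth field with $|\nu|\le1$. The divergence theorem for $y^2\nu$
gives
\begin{equation}\label{trace}
\|\g y\|^2\le2\|y\|\,\|\nabla y\|+C\|y\|^2\le C\|y\|\,\|y\|_V .
\end{equation}

The following two assumptions are always in force.
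\begin{description}
\item[(F1)] $f\in C^1(\R)$, and there are $L\ge0$ and $m\ge2$ such that
$f'\le L$ and $|f'(r)|\le C(1+|r|^m)$.
\item[($\Sigma$)] $W_i=\sum_jq_{ij}B_{ij}$, where the $B_{ij}$ are
independent standard Brownian motions, $(q_{1j})\subset H$ and
$(q_{2j})\subset K$ are orthogonal, and
$\Tr Q_i=\sum_j\|q_{ij}\|^2<\infty$. The datum $u^0\in V$ is
deterministic. With $\bar q_i=(\sum_jq_{ij}^2)^{1/2}$, one of the
following holds:
\begin{itemize}
\item[(A)] $N\le3$ and $m=2$;
\item[(B)] $N$ and $m$ are arbitrary, $u^0$ is bounded, and
$\bar q_1,\bar q_2\in L^p$ for all $p<\infty$.
\end{itemize}
\end{description}
The next two are used only where indicated.
\begin{description}
\item[(F2)] $f\in C^2(\R)$ and $|f''(r)|\le C(1+|r|^{m-1})$.
\item[(F3)] $f'(r)\le L-\vartheta|r|^m$.
\end{description}

\begin{remark}
All three conditions on $f$ hold for a polynomial of odd degree $m+1\ge3$
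with negative leading coefficient. Case (A) is the setting of \cite{WD},
where (F3) and some smoothness of $W_1$ are assumed as well. The bound on
$|f'|$ is not listed there, and $u^0$ may be random. See
Remark \ref{weaker} on these two points.
\end{remark}

Put $n=\max(N,3)$ and
\[
n_*=\frac{2n}{n+2},\qquad \bar p=2n(m-1),\qquad p_1=\frac{4n}{n+1}.
\]
Then $V\subset L^{2n/(n-2)}$, $L^{n_*}\subset V'$ and
$\bar p\ge\max(nm,2m+2)$. By H\"older's inequality,
\begin{equation}\label{holder}
\begin{gathered}
\|cy\|_{n_*}\le\|c\|_n\|y\|,\qquad
\|byz\|_{n_*}\le\|b\|_{2n}\|y\|_{p_1}\|z\|_{p_1},\\
\|y\|_{p_1}^2\le\|y\|\,\|y\|_{2n}.
\end{gathered}
\end{equation}
In case (A), $\bar p=6$ and $p_1=3$. Let $p_0=2$ in case (A) and
$p_0=\bar p$ in case (B), and set
\[
\X=L^{2m+2}_TL^{(m+1)p_0}\ \subset\ \UU=L^{2m+2}_TL^{\bar p}.
\]

We use the form approach to dynamical boundary conditions \cite{AMPR}. Let
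$\mu_\e$ be Lebesgue measure on $D$ plus $\e$ times surface measure on
$\Gamma_1$. We identify $(y,b)\in L^2(\mu_\e)$ with $y+\e\g^*b\in V'$, so
that $y\in V$ corresponds to $M_\e y=y+\e\g^*\g y$. The form
$\langle A\cdot,\cdot\rangle$ is a Dirichlet form on $L^2(\mu_\e)$. Its
semigroup $e^{-t\cA_\e}$ is symmetric, positive and contractive on each
$L^p(\mu_\e)$. It extends to operators $S_\e(t):V'\to V$ with Laplace
transform
\[
R_\e(\lambda)=(\lambda M_\e+A)^{-1}.
\]
For $F\in L^2_TV'$, the function $y=G_\e F=\int_0^tS_\e(t-s)F(s)\,ds$ is
the variational solution of $(M_\e y)'+Ay=F$, $y(0)=0$. This equation may
be tested with $\varphi(y)$ for any Lipschitz $\varphi$ with
$\varphi(0)=0$. Uniformly in $\e$, the operator $G_\e$ is bounded from
$L^2_TV'$ to $\cC\cap L^2_TV$, from $L^2_TH$ to $L^\infty_TV$, and from
$L^1_TL^p$ to $L^\infty_TL^p$. We have
\begin{equation}\label{Gp}
\|G_\e F\|_{L^\infty_TL^{\bar p}}\le C\|F\|_{L^2_TL^{p_0}},\qquad
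|G_\e\g^*g|\le\|g\|_\infty ,
\end{equation}
where the second bound follows by testing with $(\pm y-\|g\|_\infty)^+$.

Define
\[
Y_\e(t)=\int_0^tS_\e(t-s)\,dW_1(s),\qquad
Z_\e(t)=\int_0^tS_\e(t-s)\g^*dW_2(s).
\]
The mild form of \eqref{model} used in \cite{WD} reads
\begin{equation}\label{mild}
u_\e=X_\e+G_\e f(u_\e),\qquad
X_\e=S_\e(\cdot)M_\e u^0+Y_\e+\sqrt\e\,Z_\e .
\end{equation}
For $\e=0$ it defines $u$.

For real random variables, $\xi_\e=O(\alpha_\e)$ means that every moment
of $|\xi_\e|/\alpha_\e$ is bounded, and $\xi_\e=o(\alpha_\e)$ means that
every moment tends to zero. A process is \emph{$O(\alpha_\e)$ in
$\mathcal B$} if $\|\xi_\e(t)\|_{\mathcal B}=O(\alpha_\e)$ uniformly in
$t\le T$. It is \emph{$o(\alpha_\e)$ in $\mathcal B$} if, in addition,
$\|\xi_\e(t)\|_{\mathcal B}=o(\alpha_\e)$ for each $t\in(0,T]$. Its norm
in $L^k_T\mathcal B$, $k<\infty$, is then of the same order. ``In
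measure'' refers to $\PP\otimes dx$, for each fixed $t$. We use freely
that all moments of the norm of a centred Gaussian vector are comparable.

Two elementary lemmas close this section.

\begin{lemma}\label{product}
Let $p,r<\infty$ and $1/q=1/p+1/r\le1$. Suppose that $a_\e=O(1)$ in $L^p$,
that $a_\e\to0$ in measure, and that $b=O(1)$ in $L^r$ does not depend on
$\e$. Then $a_\e b=o(1)$ in $L^q$.
\end{lemma}

\begin{proof}
We have
$\|a_\e b\|_q\le j\|a_\e\|_q+\|a_\e\|_p\|b\mathbf 1_{|b|>j}\|_r$. Since
$q<p$, uniform integrability gives $a_\e=o(1)$ in $L^q$. Let $\e\to0$ and
then $j\to\infty$.
\end{proof}

\begin{lemma}\label{gsup}
Let $\xi(t)=\int_0^tk(t-s)\,dW_i(s)$, where the operators $k(t)$ map into
$H$ and $\|k(t)\|+t\|k'(t)\|\le Ct^{-1/4}$ on $(0,T]$. If
$\sup_t\E\|\xi(t)\|^2\le C\sigma^2$ with $0<\sigma\le1$, then $\xi$ has a
continuous version and
$\|\xi\|_\cC=O\big(\sigma(1+|\log\sigma|)^{1/2}\big)$.
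\end{lemma}

\begin{proof}
The It\^o isometry gives $\E\|\xi(t)-\xi(s)\|^2\le C|t-s|^{1/2}$. By
Kolmogorov's criterion, the $\frac18$-H\"older norm of $\xi$ is $O(1)$. So
$\|\xi\|_\cC$ exceeds the maximum over a grid of mesh $\sigma^8$ by
$O(\sigma)$. At each grid point
$\PP(\|\xi(t)\|>r\sigma)\le Ce^{-\vartheta r^2}$, and a union bound
finishes the proof.
\end{proof}

\section{Some a priori estimates}

Differences of solutions satisfy linear equations whose potential is
bounded above. We begin with such equations. The pointwise bound below is
a version of Kato's inequality.

\begin{lemma}\label{pot}
Let $c\le L$ be measurable on $(0,T)\times D$, and let $F\in L^2_TL^{n_*}$.

\emph{(i)} If $y=G_\e(cy+F+\g^*g)$ with $cy\in L^2_TL^{n_*}$ and
$g\in L^2_TK$, then
\begin{gather*}
\|y\|_\cC+\|y\|_{L^2_TV}\le C\big(\|F\|_{L^2_TL^{n_*}}+\|g\|_{L^2_TK}\big),\\
|y|\le e^{LT}G_\e(|F|+\g^*|g|).
\end{gather*}

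\emph{(ii)} If $c\in L^2_TL^n$ and $c\zeta\in L^2_TL^{n_*}$, then the
equation $y=\zeta+G_\e(cy+F)$ has exactly one solution with
$y-\zeta\in\cC$, and $\|y-\zeta\|_\cC\le C\|c\zeta+F\|_{L^2_TL^{n_*}}$.
\end{lemma}

\begin{proof}
The first bound follows by testing with $y$. Put
$\phi=e^{Lt}G_\e(|F|+\g^*|g|)\ge0$, and test the equation for $y-\phi$
with $z=(y-\phi)^+$. Since $cy\le Ly$ where $z>0$, we get
$\frac{d}{dt}\|z\|^2_{L^2(\mu_\e)}\le2L\|z\|^2_{L^2(\mu_\e)}$. Thus
$y\le\phi$, and likewise $-y\le\phi$.

In (ii), by \eqref{holder}, the equation for $y-\zeta$ is solved by
contraction on successive time intervals on which $\int\|c\|_n^2\,dt$ is
small. The bound follows from (i).
\end{proof}

As usual for additive noise \cite{DZ92}, we solve \eqref{mild} path by
path.

\begin{theorem}\label{wp} (\textbf{Wellposedness})\\
For each input $X\in\X$ there is a unique $U\in\UU$ with
$U=X+G_\e f(U)$. It satisfies
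\begin{equation}\label{dom}
|U-X|\le e^{LT}G_\e|f(X)|,
\end{equation}
and the map $X\mapsto U-X$ is continuous from $\X$ to $\cC$.
\end{theorem}

\begin{proof}
Let $f_j(r)=f((-j)\vee r\wedge j)$. As $f_j$ is Lipschitz, the equation
$y_j=G_\e f_j(X+y_j)$ has a solution. The difference quotients of $f_j$
are at most $L$. So Lemma \ref{pot}(i) gives
$|y_j|\le\Phi:=CG_\e(1+|X|^{m+1})$, and $\Phi\in L^\infty_TL^{\bar p}$ by
\eqref{Gp}. The same lemma gives
\[
\|y_j-y_i\|_\cC\le C\|(f_j-f_i)(X+y_i)\|_\cL .
\]
The function on the right vanishes where $|X|+\Phi\le i\wedge j$, and it
is dominated by $C(1+|X|+\Phi)^{m+1}\in\cL$. Hence $y_j\to y$ in $\cC$,
and $U=X+y$ is a solution. Lemma \ref{pot}(i) yields \eqref{dom}. For a
solution $X'+y'$ with input $X'$ it yields
$\|y'-y\|_\cC\le C\|f(X'+y)-f(X+y)\|_\cL$, which proves uniqueness and
continuity.
\end{proof}

We turn to the linear problem. Let $\lambda\ne0$,
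$|\arg\lambda|\le3\pi/4$ and $y=R_\e(\lambda)F$. Testing with $\bar y$ and
using \eqref{trace},
\[
|\lambda|\,\|y\|^2+\|y\|_V^2+(|\lambda|^{1/2}+\e|\lambda|)\|\g y\|^2
\le C|\langle F,y\rangle| .
\]
Taking $F$ in $V'$, in $H$ and in $\g^*K$, we obtain
\begin{equation}\label{res}
\begin{aligned}
\|R_\e\|_{V'\to V}+|\lambda|^{1/2}\|R_\e\|_{V'\to H}
+|\lambda|\,\|R_\e\|_{H\to H}&\le C,\\
\|\g R_\e\|_{V'\to K}+\|R_\e\g^*\|_{K\to V}&\le C|\lambda|^{-1/4},\\
\|\g R_\e\|_{H\to K}+\|R_\e\g^*\|_{K\to H}&\le C|\lambda|^{-3/4},\\
\|\g R_\e\g^*\|_{K\to K}&\le C(|\lambda|^{1/2}+\e|\lambda|)^{-1}.
\end{aligned}
\end{equation}
The kernel $E_\e=S_\e-S_0$ has Laplace transform
\begin{equation}\label{id}
\hat E_\e=-\e\lambda R_\e\g^*\g R_0=-\e\lambda R_0\g^*\g R_\e .
\end{equation}
We invert Laplace transforms along the rays $\arg\lambda=\pm3\pi/4$,
joined by an arc of radius $1/t$. A bound $|\lambda|^{-\alpha}$ then gives
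$Ct^{\alpha-1}$ for the kernel and $Ct^{\alpha-2}$ for its derivative.
Thus for all $t>0$,
\begin{gather}
t\|S_\e(t)\|_{V'\to V}+t^{1/2}\|S_\e(t)\|_{V'\to H}
+t^{1/4}\|S_\e(t)\g^*\|_{K\to H}\le C,\label{S}\\
\begin{split}
\|E_\e(t)\|_{H\to H}+t^{1/4}\|E_\e(t)\g^*\|_{K\to H}
&+t^{1/2}\|E_\e(t)\|_{V'\to H}\\
&\le C\min(1,\e t^{-1/2}),
\end{split}\label{Ee}
\end{gather}
and the same bounds hold for $tS_\e'(t)$ and $tE_\e'(t)$. In particular
$\|E_\e(t)\|_{V'\to H}\le C\e^{3/4}t^{-7/8}$. By H\"older's inequality in
time,
\begin{equation}\label{GG}
\begin{gathered}
\|(G_\e-G_0)F\|_\cC\le
C\min\big(\e\sqrt\ell\,\|F\|_\cL,\ \e^{3/4}\|F\|_{L^9_TV'}\big),\\
\|(G_\e-G_0)\g^*g\|_\cC\le C\e\|g\|_\infty .
\end{gathered}
\end{equation}

\begin{lemma}\label{Lp}
For $1<p\le r\le pn/(n-2)$ and $t>0$,
\[
\|S_\e(t)\g^*g\|_{L^r(D)}\le
C_p\,t^{-\frac12+\frac1{2p}-\frac n2(\frac1p-\frac1r)}\|g\|_{L^p(\Gamma_1)} .
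\]
If $N\le3$, then also $\int_0^\infty\|S_\e(t)\g^*g\|_3^2\,dt\le C\|g\|^2$.
\end{lemma}

\begin{proof}
By positivity and density we may take $g\ge0$ bounded. By \eqref{Ee} and
Fatou's lemma we may take $\e>0$. With $\lambda=1/t$, the functions
$y=R_\e(\lambda)\g^*g$ and $z=S_\e(t)\g^*g$ are then nonnegative and
bounded. We use the Stroock--Varopoulos inequality
$\langle Ay,y^{p-1}\rangle\ge\vartheta\|y^{p/2}\|_V^2$. (For $p<2$, test
with $(y+\eta)^{p-1}-\eta^{p-1}$ and let $\eta\downarrow0$.) Together with
\eqref{trace} for $y^{p/2}$, it gives
\[
\lambda\|y\|^p_{L^p(\mu_\e)}+\lambda^{1/2}\|\g y\|_p^p
\le C\|g\|_p\|\g y\|_p^{p-1}.
\]
Hence $\|\g y\|_p\le C\lambda^{-1/2}\|g\|_p$ and
$\|y\|_{L^p(\mu_\e)}\le Ct\Theta$, where $\Theta=t^{-1/2+1/(2p)}\|g\|_p$.

By Stein's theorem \cite[Theorem 1.4.2]{Davies}, a symmetric sub-Markov
semigroup is holomorphic and contractive on $L^p$ in a sector that depends
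only on $p$. So $t\cA_\e e^{-t\cA_\e}$ and $(t\cA_\e)^2e^{-t\cA_\e}$ are
bounded on $L^p(\mu_\e)$, uniformly in $t$ and $\e$. Since
$z=(\lambda+\cA_\e)e^{-t\cA_\e}y$, we obtain
\[
\|z\|_{L^p(\mu_\e)}+t\|\cA_\e z\|_{L^p(\mu_\e)}\le C\Theta .
\]
The Stroock--Varopoulos inequality for $z$ now gives
$\|z^{p/2}\|_V^2\le C\Theta^p/t$, so
$\|z\|_{pn/(n-2)}\le Ct^{-1/p}\Theta$. Interpolation proves the first
claim.

For the second we use a device of Weissler and Giga; see \cite{Giga}. When
$n=r=3$, the first claim reads $\|S_\e(t)\g^*g\|_3\le Ct^{-1/p}\|g\|_p$.
So the sublinear map $g\mapsto\|S_\e(\cdot)\g^*g\|_3$ has weak type $(p,p)$
for $p=3/2$ and $p=3$. By the Marcinkiewicz theorem it has strong type
$(2,2)$.
\end{proof}

\begin{coro}\label{mom}
\emph{(i)} The processes $Y_\e$, $\sqrt\e Z_\e$, $X_\e$, $u_\e$ and
$G_\e f(u)$ are $O(1)$ in $L^6$ in case (A), and in every $L^p$,
$p<\infty$, in case (B).

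\emph{(ii)} $Z_\e-Z_0=O(\sqrt\e)$ in $H$. Moreover
$\|Y_\e\|_\cC+\|Z_\e\|_\cC=O(1)$ and $\|Z_\e-Z_0\|_\cC=O(\sqrt{\e\ell})$.

\emph{(iii)} $Z_\e=O(1)$ and $Z_\e-Z_0=o(1)$ in $L^3$ in case (A), and in
every $L^p$, $p<\infty$, in case (B).
\end{coro}

\begin{proof}
Part (ii) follows from \eqref{S}, \eqref{Ee}, Lemma \ref{gsup} and
$\int_0^\infty t^{-1/2}\min(1,\e^2/t)\,dt=4\e$.

In case (B), positivity gives
$\sum_j(S_\e\g^*q_{2j})^2\le(S_\e\g^*\bar q_2)^2$ pointwise. For $p\ge2$,
Minkowski's inequality and Lemma \ref{Lp} with $r=p$ yield
\[
\big(\E\|Z_\e(t)\|_p^p\big)^{2/p}
\le C\int_0^T\|S_\e(s)\g^*\bar q_2\|_p^2\,ds\le C\|\bar q_2\|_p^2 .
\]
The same argument applies to $Y_\e$. Interpolation with (ii) proves (iii).

In case (A), Minkowski's inequality and the second part of Lemma \ref{Lp}
give $(\E\|Z_\e(t)\|_3^3)^{2/3}\le C\sum_j\|q_{2j}\|^2$, for any sequence
$(q_{2j})$. So it suffices to prove (iii) for finitely many bounded
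$q_{2j}$, and there the argument of case (B) applies. Also
$\int_0^\infty\|e^{-t\cA_\e}x\|_V^2\,dt=\frac12\|x\|^2_{L^2(\mu_\e)}$, and
$\sqrt\e\,\g^*q$ has norm $\|q\|$ in $L^2(\mu_\e)$. Hence $Y_\e$ and
$\sqrt\e Z_\e$ are $O(1)$ in $V\subset L^6$.

Finally, $S_\e(t)M_\e u^0$ is bounded in $V$, and in $L^\infty$ in
case (B). The rest of (i) follows from \eqref{dom} and the bounds on
$G_\e$.
\end{proof}

\section{Boundary layer}

In this section we study the Gaussian process
\[
\beta_\e(t)=\e^{-1/2}(Z_\e-Z_0)(t)
=\e^{-1/2}\int_0^tE_\e(t-s)\g^*dW_2(s).
\]
It is governed by frequencies $|\lambda|\sim\e^{-2}$, at which the
boundary looks flat. To express this, put
$\Lambda(\lambda)=\lambda^{1/2}\g R_0(\lambda)\g^*$. These operators are
uniformly bounded on $K$ by \eqref{res}.

\begin{lemma}\label{flat}
If $z\ne0$, $|\arg z|<3\pi/4$ and $g\in K$, then $\Lambda(z/\e^2)g\to g$
as $\e\to0$.
\end{lemma}

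\begin{proof}
By Vitali's theorem on holomorphic functions, it suffices to treat real
$\lambda\to\infty$. For $y=R_0(\lambda)\g^*g$, the first inequality in
\eqref{trace} gives
\[
\lambda^{1/2}\|\g y\|^2
\le(1+C\lambda^{-1/2})(\lambda\|y\|^2+\|y\|_V^2)
=(1+C\lambda^{-1/2})\langle g,\g y\rangle .
\]
So $\|\Lambda(\lambda)\|\le1+C\lambda^{-1/2}$. On the other hand,
\[
\langle\Lambda(\lambda)g,g\rangle
=\lambda^{1/2}\sup_{y\in V}
\big\{2\langle g,\g y\rangle-\lambda\|y\|^2-\|y\|_V^2\big\}.
\]
By density take $g\in C^1_c(\Gamma_1)$. Extend it by zero to $\p D$, and
then to $\varphi\in C^1(\overline D)$. Choose
$y=\lambda^{-1/2}\varphi\exp(-\lambda^{1/2}\dist(\cdot,\p D))$. In normal
coordinates one sees that $\lambda^{3/2}\|y\|^2$ and
$\lambda^{1/2}\|y\|_V^2$ both tend to $\frac12\|g\|^2$. Hence
$\liminf\langle\Lambda g,g\rangle\ge\|g\|^2$. Expanding
$\|\Lambda g-g\|^2$ completes the proof.
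\end{proof}

We first compute the energy. Let $\lambda=z/\e^2$ and
$\Pi_\e=\e\lambda\g R_\e(\lambda)\g^*$, which is bounded by \eqref{res}.
By \eqref{id}, $\Pi_\e(I+\sqrt z\,\Lambda)=\sqrt z\,\Lambda$. With
Lemma \ref{flat} we find
\begin{equation}\label{Pi}
\hat E_\e(\lambda)\g^*g=-R_0(\lambda)\g^*\Pi_\e g,\qquad
\Pi_\e g\to\frac{\sqrt z}{1+\sqrt z}\,g .
\end{equation}
Take imaginary parts in the energy identity for $R_0(i\tau)\g^*g$. As
$|\tau|\to\infty$,
\[
|\tau|^{3/2}\|R_0(i\tau)\g^*g\|^2
=|\tau|^{1/2}\big|\operatorname{Im}\langle\g R_0(i\tau)\g^*g,g\rangle\big|
\to\frac{\|g\|^2}{\sqrt2}.
\]
By \eqref{res}, $\e^{-3}\|\hat E_\e(i\sigma/\e^2)\g^*\|^2$ is at most
$C\min(|\sigma|^{-1/2},|\sigma|^{-3/2})$. Plancherel's theorem and
dominated convergence give
\begin{align*}
\frac1\e\int_0^\infty\|E_\e(s)\g^*g\|^2ds
&=\frac1{2\pi\e^3}\int_\R\|\hat E_\e(i\sigma/\e^2)\g^*g\|^2d\sigma\\
&\to\frac{\|g\|^2}{2\sqrt2\,\pi}\int_\R
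\frac{|\sigma|^{-1/2}\,d\sigma}{|1+\sqrt{i\sigma}|^2}\\
&=\frac{\sqrt2\,\|g\|^2}{\pi}\int_0^\infty\frac{dr}{1+\sqrt2\,r+r^2}
=\frac{\|g\|^2}2 .
\end{align*}
By \eqref{Ee}, the left side is at most $C\|g\|^2$, and
\begin{equation}\label{tail}
\frac1\e\int_t^\infty\|E_\e(s)\g^*g\|^2ds\le C\e t^{-1/2}\|g\|^2 .
\end{equation}
Summing over $g=q_{2j}$, we get $\E\|\beta_\e(t)\|^2\to\frac12\Tr Q_2$ for
$t>0$.

Next we locate this energy. Let $\chi=\dist(\cdot,\Gamma_1)$ and
$y=R_0(\lambda)\g^*g$. Testing with $\chi^2\bar y$ gives
\[
|\lambda|\,\|\chi y\|^2+\|\chi\nabla y\|^2\le C\|y\|\,\|\chi\nabla y\| .
\]
So $\|\chi y\|\le C|\lambda|^{-5/4}\|g\|$. By \eqref{res} and \eqref{id},
$\|\chi\hat E_\e\g^*\|_{K\to H}\le C\e|\lambda|^{-3/4}$. Therefore
$\|\chi E_\e(t)\g^*\|_{K\to H}\le C\e t^{-1/4}$, and
$\chi\beta_\e=O(\sqrt\e)$ in $H$.

Last, we bound $\|\beta_\e\|_\cC$ from below. Let $q\neq0$ be one of the
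$q_{2j}$, and put $\phi=\hat E_\e(\e^{-2})\g^*q$. By \eqref{Pi},
$\|\g\phi\|/\e\to\|q\|/2$, while $\|\phi\|_V\le C\sqrt\e$ by \eqref{res}.
So \eqref{trace} forces $\|\phi\|\ge\vartheta\e^{3/2}$ for small $\e$.
With $\psi=\phi/\|\phi\|$,
\[
\vartheta\e^{3/2}
\le\int_0^\infty e^{-s/\e^2}\langle E_\e(s)\g^*q,\psi\rangle\,ds
\le\e\Big(\int_0^\infty\langle E_\e(s)\g^*q,\psi\rangle^2ds\Big)^{1/2}.
\]
By \eqref{tail} with $t=\e$, there is $\sigma>0$ such that
$\e^{-1}\int_0^\e\langle E_\e(s)\g^*q,\psi\rangle^2ds\ge\sigma^2$ for small
$\e$. Thus, given $W_2$ up to time $(j-1)\e$, the variable
$\langle\beta_\e(j\e),\psi\rangle$ is Gaussian with variance at least
$\sigma^2$. Whatever its mean, its modulus exceeds $\sigma\sqrt\ell$ with
conditional probability at least $\vartheta\sqrt{\e/\ell}$. Hence
\[
\PP\big(\|\beta_\e\|_\cC\le\sigma\sqrt\ell\big)
\le\big(1-\vartheta\sqrt{\e/\ell}\big)^{\lfloor T/\e\rfloor}\to0 .
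\]
Together with Corollary \ref{mom}(ii), this establishes the following.

\begin{theorem}\label{layer} (\textbf{Boundary layer})\\
We have $\beta_\e=O(1)$ and $\dist(\cdot,\Gamma_1)\beta_\e=O(\sqrt\e)$ in
$H$. In particular $\beta_\e(t)\to0$ in measure and weakly in
$L^2(\Omega;H)$. However,
\[
\lim_{\e\to0}\E\|\beta_\e(t)\|^2=\tfrac12\Tr Q_2,\qquad 0<t\le T .
\]
Moreover $\|\beta_\e\|_\cC=O(\sqrt\ell)$. If $Q_2\ne0$, then
$\E\|\beta_\e\|_\cC\ge\vartheta\sqrt\ell$ for small $\e$.
\end{theorem}

\section{Effective dynamics}

Subtracting the equations \eqref{mild} for $u_\e$ and $u$ gives
\begin{equation}\label{diff}
u_\e-u=\zeta_\e+G_\e\big(c_\e(u_\e-u)\big),\qquad
\zeta_\e=e_\e+\sqrt\e Z_\e,
\end{equation}
where $c_\e=\int_0^1f'(u+\theta(u_\e-u))\,d\theta\le L$ and
\[
e_\e(t)=[S_\e(t)M_\e-S_0(t)]u^0
+\int_0^tE_\e(t-s)\big[f(u(s))\,ds+dW_1(s)\big].
\]
By Corollary \ref{mom}, $c_\e=O(1)$ in $L^n$ and $f(u)=O(1)$ in $H$. Let
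$k_0$ and $k_1$ be the kernels with Laplace transforms $R_0\g^*\g R_0A$
and $-\lambda R_0\g^*\g R_0$, and put
\[
e(t)=k_0(t)u^0+\int_0^tk_1(t-s)\big[f(u(s))\,ds+dW_1(s)\big].
\]
This is the mild form of the heat equation with zero initial value and
boundary condition $\p_\nu e+e=-\p_tu$ on $\Gamma_1$. The next lemma shows
that it makes sense, although $u$ need not be differentiable in time.

\begin{lemma}\label{lin}
We have $e=O(1)$ and $e_\e-\e e=o(\e)$ in $H$, and
$\|e_\e\|_\cC+\|Y_\e-Y_0\|_\cC=O(\e\sqrt\ell)$. Moreover
$e_\e=O(\sqrt\e)$ in $L^3$ in case (A), and in every $L^p$, $p<4$, in
case (B).
\end{lemma}

\begin{proof}
The first term of $e_\e/\e$ has Laplace transform $R_\e\g^*\g R_0Au^0$,
whose norm in $H$ is at most $C/|\lambda|$. The transform of $E_\e/\e$ has
norm at most $C|\lambda|^{-1/2}$ on $H$. By \eqref{id}, $R_\e\to R_0$ in
norm for each $\lambda$. We apply dominated convergence in the contour
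integrals. The first term of $e_\e/\e$ is bounded and tends to $k_0(t)u^0$
for $t>0$. Also $E_\e(t)/\e\to k_1(t)$ in operator norm, with the
integrable bound $Ct^{-1/2}$. This settles the terms containing $u^0$ and
$f(u)$.

Since $t^{-1/2}$ is not square integrable, the stochastic integral needs
the finer estimate
\begin{equation}\label{sq}
\int_\R|\tau|^{1/2}\|\g R_0(i\tau)y\|^2d\tau\le C\|y\|^2,\qquad y\in H .
\end{equation}
Let $y_j$ be the spectral projection of $y$ on $[2^j,2^{j+1})$ for
$\cA_0$. By \eqref{trace},
$\|\g R_0(i\tau)y_j\|\le C2^{j/4}(|\tau|+2^j)^{-1}\|y_j\|$. Hence
\[
|\tau|^{3/4}\|\g R_0(i\tau)y\|
\le C\sum_j\min\big(2^j/|\tau|,|\tau|/2^j\big)^{1/4}\|y_j\| .
\]
The Cauchy--Schwarz inequality and integration against $d\tau/|\tau|$
prove \eqref{sq}. Now
$\e^{-1}\|\hat E_\e(i\tau)y\|\le C|\tau|^{1/4}\|\g R_0(i\tau)y\|$. By
Plancherel's theorem, $E_\e(\cdot)y/\e$ has norm at most $C\|y\|$ in
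$L^2(0,\infty;H)$ and converges there to $k_1(\cdot)y$. Summing over
$y=q_{1j}$ proves the claims in $H$.

The bounds in $\cC$ follow from Lemma \ref{gsup} and \eqref{GG}. Finally,
$e_\e=X_\e-\sqrt\e Z_\e+G_\e f(u)-u$ obeys the bounds of
Corollary \ref{mom}(i). The last claim follows from
$\|y\|_p^2\le\|y\|\,\|y\|_r$, where $2/p=1/2+1/r$.
\end{proof}

By Lemma \ref{lin} and Corollary \ref{mom}(ii),
$\|\zeta_\e\|_\cC=O(\sqrt\e)$. Lemma \ref{pot}(ii), applied to
\eqref{diff}, gives
$\|u_\e-u\|_\cC\le C(1+\|c_\e\|_{L^2_TL^n})\|\zeta_\e\|_\cC$. We have
arrived at the following result.

\begin{theorem}\label{main1} (\textbf{Rate of reduction})\\
Assume (F1) and ($\Sigma$). For every $k<\infty$,
\[
\E\sup_{0\le t\le T}\|u_\e(t)-u(t)\|^k\le C_k\,\e^{k/2}.
\]
\end{theorem}

\begin{remark}\label{weaker}
Suppose that the bound on $|f'|$ in (F1) is weakened to
$|f(r)|\le C(1+|r|^{m+1})$. Section 3 and Lemma \ref{lin} are unaffected.
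Lemma \ref{pot}(i), and Lemma \ref{product} with $b=1$, give
\[
\|u_\e-u-\zeta_\e\|_\cC\le C\|f(u+\zeta_\e)-f(u)\|_{L^2_TL^{n_*}}=o(1).
\]
So $\|u_\e-u\|_\cC=o(1)$ still holds. If $u^0$ is random, independent of
the noises and almost surely as in ($\Sigma$), we may condition on it.
Then this convergence and Theorem \ref{main2}(i) hold in probability, with
no moment assumption. In particular \cite[Theorem 5.2]{WD} holds in $\cC$
under its original hypotheses.
\end{remark}

\section{Normal deviations}

Put $v_\e=\e^{-1/2}(u_\e-u)$ and $c=f'(u)$. By Lemma \ref{pot}(ii), the
equation
\[
v=Z_0+G_0(cv)
\]
has a unique solution, and $\|v\|_\cC=O(1)$. It is the mild form of
$\p_tv=\Delta v+f'(u)v$, with $\p_\nu v+v=\dot W_2$ on $\Gamma_1$, $v=0$
on $\Gamma_2$ and $v(0)=0$. From \eqref{diff},
\begin{equation}\label{vdiff}
\begin{gathered}
v_\e-v=\zeta_\e'+G_\e\big(c_\e(v_\e-v)+(c_\e-c)v\big),\\
\zeta'_\e=\e^{-1/2}e_\e+\sqrt\e\,\beta_\e+(G_\e-G_0)(cv).
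\end{gathered}
\end{equation}
Since $cv=O(1)$ in $V'$, the last term of $\zeta'_\e$ has norm
$O(\e^{3/4})$ in $\cC$, by \eqref{GG}. So $\zeta_\e'=O(\sqrt\e)$ in $H$
and $\|\zeta'_\e\|_\cC=O(\sqrt{\e\ell})$. By Theorem \ref{main1},
$c_\e\to c$ in measure. Lemma \ref{product} gives $(c_\e-c)v=o(1)$ in
$L^{n_*}$, and Lemma \ref{pot}(ii) yields
\begin{equation}\label{clt}
\|v_\e-v\|_\cC=o(1).
\end{equation}

To go further we must multiply two deviations.

\begin{lemma}\label{vp}
The processes $v_\e$ and $v$ are $O(1)$ in $L^{p_1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lin} and Corollary \ref{mom}(iii), $\e^{-1/2}\zeta_\e=O(1)$
in $L^3$ in case (A), and in every $L^p$, $p<4$, in case (B). It remains
to bound $v_\e-\e^{-1/2}\zeta_\e=G_\e(c_\e v_\e)$.

In case (A), $c_\e v_\e=O(1)$ in $V'$. By \eqref{holder} and \eqref{S},
$\|S_\e(t)\|_{V'\to L^3}\le Ct^{-3/4}$, which is integrable.

In case (B), Lemma \ref{pot}(i) gives
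$|G_\e(c_\e v_\e)|\le e^{LT}G_\e|\e^{-1/2}c_\e\zeta_\e|$. This is $O(1)$
in $L^{p_1}$, because $p_1<4$ and $c_\e=O(1)$ in every $L^p$.

The bound for $v$ follows from \eqref{clt} and Fatou's lemma.
\end{proof}

Assume (F2) from now until Theorem \ref{main2}. Then
\[
c_\e-c=\sqrt\e\,b_\e v_\e,\qquad
b_\e=\int_0^1(1-\theta)f''(u+\theta(u_\e-u))\,d\theta .
\]
Here $b_\e=O(1)$ in $L^{2n}$, and $b_\e\to b:=\frac12f''(u)$ in measure.
By \eqref{holder} and Lemma \ref{vp}, $bv^2$ and $b_\e v_\e v$ are $O(1)$
in $L^{n_*}$. So Lemma \ref{pot}(ii) defines a process $w$, which is
$O(1)$ in $H$, by
\begin{equation}\label{w}
w=e+G_0(cw+bv^2).
\end{equation}
This is the mild form of
\[
\p_tw=\Delta w+f'(u)w+\tfrac12f''(u)v^2\ \text{ in }D,\qquad
\p_\nu w+w=-\p_tu\ \text{ on }\Gamma_1,
\]
with $w=0$ on $\Gamma_2$ and zero initial value.

Let $w_\e=\e^{-1}(u_\e-u-\sqrt\e v)$. Dividing \eqref{vdiff} by $\sqrt\e$
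gives
\begin{equation}\label{we}
w_\e=\e^{-1/2}\zeta'_\e+G_\e(c_\e w_\e+b_\e v_\e v).
\end{equation}
Lemma \ref{pot}(ii) and the bounds on $\zeta'_\e$ show that
\begin{equation}\label{wsup}
\|w_\e-\beta_\e-\e^{-1}e_\e\|_\cC=O(1).
\end{equation}
Hence $\|w_\e\|_\cC=O(\sqrt\ell)$. The process $\beta_\e$ is symmetric and
independent of $e_\e$, so
$\E\|\beta_\e+\e^{-1}e_\e\|_\cC\ge\E\|\beta_\e\|_\cC$. If $Q_2\ne0$, then
Theorem \ref{layer} and \eqref{wsup} give
$\E\|w_\e\|_\cC\ge\vartheta\sqrt\ell$ for small $\e$.

Now consider $r_\e=w_\e-w-\beta_\e$. By \eqref{w} and \eqref{we}, it
solves $r_\e=\zeta''_\e+G_\e(c_\e r_\e+F_\e)$, where
\begin{align*}
\zeta''_\e&=(\e^{-1}e_\e-e)+(G_\e-G_0)\big(\e^{-1/2}cv+cw+bv^2\big),\\
F_\e&=c\beta_\e+(c_\e-c)w+(b_\e v_\e-bv)v+b_\e v_\e(Z_\e-Z_0).
\end{align*}
By Lemma \ref{lin} and \eqref{GG}, $\zeta''_\e=o(1)$ in $H$. The first
three terms of $F_\e$ are $o(1)$ in $L^{n_*}$ by Lemma \ref{product}.
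Their fixed factors are $c\in L^n$, $w\in H$ and $v\in L^{p_1}$, and their
other factors tend to zero in measure. The fourth term is $o(1)$ in
$L^{n_*}$ by \eqref{holder} and Corollary \ref{mom}(iii).
Lemma \ref{pot}(ii) gives $\|r_\e-\zeta''_\e\|_\cC=o(1)$, so $r_\e=o(1)$
in $H$.

Two consequences are immediate. Since $\beta_\e(t)\to0$ weakly in
$L^2(\Omega;H)$, its inner product with any fixed element of that space
vanishes in the limit. Also $v$ and $\beta_\e$ are odd functions of $W_2$,
while $u$ does not depend on $W_2$. They therefore drop out of the mean of
the linear term in Taylor's formula at $u(t)$. Combining all this with
Theorem \ref{layer}, we obtain the main result of this section.

\begin{theorem}\label{main2} (\textbf{Sharp normal deviations})\\
Assume (F1) and ($\Sigma$), and let $1\le k<\infty$.

\emph{(i)} $\e^{-1/2}(u_\e-u)\to v$ in $L^k(\Omega;C([0,T];L^2(D)))$.

\noindent Assume in addition (F2), and let $0<t\le T$.

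\emph{(ii)} In $L^k(\Omega;L^2(D))$,
\[
u_\e(t)=u(t)+\sqrt\e\,v(t)+\e\,[w(t)+\beta_\e(t)]+o(\e).
\]
For every $\xi\in L^2(\Omega;L^2(D))$,
\[
\lim_{\e\to0}\e^{-2}\,\E\|u_\e(t)-u(t)-\sqrt\e\,v(t)-\e\xi\|^2
=\E\|w(t)-\xi\|^2+\tfrac12\Tr Q_2 .
\]

\emph{(iii)} If $Q_2\neq0$, then for small $\e$
\[
\vartheta\,\e\sqrt{\log(1/\e)}
\le\big(\E\|u_\e-u-\sqrt\e\,v\|_\cC^k\big)^{1/k}
\le C_k\,\e\sqrt{\log(1/\e)} .
\]

\emph{(iv)} If $\Psi\in C^2(H)$ has bounded second derivative, then at
time $t$
\[
\E\Psi(u_\e)-\E\Psi(u)
=\e\,\E\big[\Psi'(u)w+\tfrac12\Psi''(u)(v,v)\big]+o(\e).
\]
\end{theorem}

If $Q_2\ne0$, then $Z_0\neq0$ and hence $v\ne0$. So (i) shows that the
rate in Theorem \ref{main1} is optimal.

\section{Large deviations}

Let $\delta_\e\in(0,1]$ satisfy $h:=\delta_\e/\sqrt\e\to\infty$, with
either $\delta_\e\to\delta_0=0$ or $\delta_\e\equiv\delta_0=1$. We study
$\xi_\e=(u_\e-u)/\delta_\e$ at speed $h^2$. The choice
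$\delta_\e=\e^\kappa$ covers $0\le\kappa<1/2$.

We follow the isoperimetric approach to Gaussian large deviations
\cite{Ledoux}. Let $\Xi$ be a centred Gaussian vector in a separable
Banach space, with Cameron--Martin unit ball $\mathbb B$. Let $\cG$ be a
closed symmetric set with $\PP(\Xi\in\cG)\ge\frac12$. Then for $r\ge0$ and
$z\in r\mathbb B$,
\begin{equation}\label{borell}
\PP(\Xi\notin\cG+r\mathbb B)\le e^{-r^2/2},\qquad
\PP(\Xi\in\cG+z)\ge\tfrac12e^{-r^2/2}.
\end{equation}
The first bound is Borell's inequality \cite{Borell}. The second follows
from the Cameron--Martin formula and Jensen's inequality.

Let $\HH_i$ be the Hilbert space of controls $g=\sum_jg^{(j)}(t)q_{ij}$,
summed over the nonzero $q_{ij}$, with
$\|g\|_{\HH_i}^2=\sum_j\int_0^T|g^{(j)}|^2dt$. By the Cauchy--Schwarz
inequality, $\|g\|_{L^2_TL^p}\le\|\bar q_i\|_p\|g\|_{\HH_i}$. We apply
\eqref{borell} to $\Xi_\e=(Y_0,Y_\e,Z_\e)$ in $(\X\cap\cC)^3$, or to its
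last component. The unit ball of $\Xi_\e$ consists of the vectors
\begin{equation}\label{shift}
(G_0g_1,\ G_\e g_1,\ G_\e\g^*g_2)
\end{equation}
with $\|g_1\|_{\HH_1}^2+\|g_2\|_{\HH_2}^2\le1$. For $M\ge1$ let
$\cG=\cG^1\times\cG^2$, where
\begin{align*}
\cG^1&=\{(y_0,y):\|y_0\|_\X+\|y\|_\X+\e^{-1/2}\|y-y_0\|_\cC\le M\},\\
\cG^2&=\{z:\sqrt\e\,\|z\|_\X+\|z\|_\cC\le M\}.
\end{align*}
By Corollary \ref{mom} and Lemma \ref{lin},
$\PP(\Xi_\e\notin\cG)\le C/M$. We always take $M$ so large that
$C/M\le\frac12$.

Call $U$ \emph{admissible} if $U=X+G_0f(U)$ for some $X\in\X$. For such
$U$, for $\delta\in[0,1]$ and for bounded $g$ on $(0,T)\times\Gamma_1$,
define $\rho=\rho_\delta(U,g)$ by
\begin{equation}\label{skel}
\rho=G_0(c^\delta\rho+\g^*g),\qquad
c^\delta=\int_0^1f'(U+\theta\delta\rho)\,d\theta .
\end{equation}
For $\delta=0$ this equation is solved by Lemma \ref{pot}(ii). For
$\delta>0$ it says that $U+\delta\rho$ is the solution with input
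$X+\delta G_0\g^*g$. In both cases $|\rho|\le e^{LT}\|g\|_\infty$, by
Lemma \ref{pot}(i) and \eqref{Gp}.

By Lemma \ref{Lp}, there is $p_2\in(\frac32,2)$ such that
$\|S_\e(t)\g^*g\|\le Ct^{-1/3}\|g\|_{p_2}$ for $t\le T$. So
Lemma \ref{pot}(i) gives, uniformly in $U$ and $\delta$,
\begin{equation}\label{lip}
\|\rho_\delta(U,g)-\rho_\delta(U,g')\|_\cC
\le C\|g-g'\|_{L^{p_2}((0,T)\times\Gamma_1)} .
\end{equation}
This extends $\rho_\delta(U,\cdot)$ to $L^2_TK$. If $g^j$ is $g$ truncated
at height $j$, then
\begin{equation}\label{trunc}
\|g-g^j\|_{L^{p_2}((0,T)\times\Gamma_1)}
\le j^{1-2/p_2}\|g\|_{L^2_TK}^{2/p_2}.
\end{equation}
Write $\rho(U,g)=\rho_{\delta_0}(U,g)$. For $\phi\in\cL$ define, with $g$
ranging over $\HH_2$,
\begin{align}
I_U(\phi)&=\inf\big\{\tfrac12\|g\|_{\HH_2}^2:\ \rho(U,g)=\phi\big\},
\label{I}\\
J(\phi)&=\lim_{\eta\downarrow0}\ \inf\big\{\tfrac12\|g\|_{\HH_2}^2:\
\PP(\|\rho(u,g)-\phi\|_\cL<\eta)>0\big\}.\label{J}
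\end{align}
For $\delta_0=0$, $I_u$ is the rate function of \cite{WD}. Four lemmas
prepare the theorem.

\begin{lemma}\label{good}
For admissible $U$, the set $\{I_U\le R^2/2\}$ equals
$\{\rho(U,g):\|g\|_{\HH_2}\le R\}$ and is compact in $\cC$. The level sets
of $J$ are compact in $\cL$. Almost surely,
$J(\rho(u,g))\le\frac12\|g\|^2_{\HH_2}$ for all $g\in\HH_2$.
\end{lemma}

\begin{proof}
For the first claim it suffices to show that $\rho(U,g_k)\to\rho(U,g)$ in
$\cC$ whenever $g_k\rightharpoonup g$ in $L^2_TK$. Along a subsequence,
the truncations $g_k^j$ have a weak limit bounded by $j$. By
\eqref{trunc}, this limit is within $Cj^{1-2/p_2}$ of $g$ in $L^{p_2}$. By
\eqref{lip}, we may therefore assume $|g_k|,|g|\le j$. Then
Lemma \ref{pot}(ii) gives
\[
\|\rho(U,g_k)-\rho(U,g)\|_\cC\le C_{j,U}\|G_0\g^*(g_k-g)\|_\cC .
\]
The right side tends to zero because $G_0\g^*:L^2_TK\to\cC$ is compact.
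Indeed, by \eqref{S}, its kernel is the limit of its finite spectral
truncations in $L^2(0,T)$, for the operator norm.

By construction $J$ is lower semicontinuous. Each level set lies in the
closure of $\{\rho(U,g):U\text{ admissible},\ \|g\|_{\HH_2}\le R\}$ for
some $R$. To show that this set is totally bounded in $\cL$, we may again
assume $|g|\le j$. Then $\rho$ is bounded in $L^2_TV$, uniformly in $U$.
Testing \eqref{skel} with Lipschitz approximations of
$\operatorname{sign}\rho$ gives
\[
\int_0^T\!\!\int_D(L-c^{\delta_0})|\rho|
\le L\int_0^T\!\!\int_D|\rho|+\int_0^T\!\!\int_{\Gamma_1}|g|\le C_j .
\]
So $\p_t\rho$ is bounded in $L^1_TH^{-N}(D)$. These two bounds imply
relative compactness in $\cL$ \cite[Corollary 4]{Simon}.

For fixed $g$, the variable $\rho(u,g)$ lies almost surely in the support
of its law, where $J\le\frac12\|g\|^2_{\HH_2}$. Apply this to a countable
dense set of controls, and use \eqref{lip} and lower semicontinuity.
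\end{proof}

\begin{lemma}\label{linz}
As $\delta\to0$, $\rho_\delta(U,g)\to\rho_0(U,g)$ in $\cC$, uniformly for
$\|g\|_{\HH_2}\le R$. Under (F2) and (F3), the convergence is also uniform
over all admissible $U$.
\end{lemma}

\begin{proof}
By \eqref{lip} and \eqref{trunc}, assume $|g|\le j$. The difference
$y=\rho_\delta-\rho_0$ solves $y=G_0(c^\delta y+(c^\delta-c^0)\rho_0)$,
and
\[
|c^\delta-c^0|\le\sup_{|r|\le C_j\delta}|f'(U+r)-f'(U)| .
\]
For fixed $U$, the right side tends to zero in $\cL$ by dominated
convergence, and Lemma \ref{pot}(i) applies.

Under (F2) and (F3), put $\varpi=L+1-f'(U)\ge1+\vartheta|U|^m$. Then
$|c^\delta-c^0|\le C_j\delta\varpi$. The energy identity for $\rho_0$
gives $\int_0^T\!\int_D\varpi\rho_0^2\le C_j$. If $C_j\delta\le\frac12$,
testing with $y$ gives
\[
\frac12\frac d{dt}\|y\|^2+\frac12\int_D\varpi y^2
\le(L+1)\|y\|^2+C_j\delta\int_D\varpi|\rho_0y| .
\]
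By the inequalities of Young and Gronwall, $\|y\|_\cC\le C_j\delta$, with
$C_j$ independent of $U$.
\end{proof}

The next lemma says that dissipation damps a large excursion of $W_1$.

\begin{lemma}\label{damp}
Assume (F3). Let $\|g_1\|_{\HH_1}\le R$, $h\ge1$ and $\e h^2\le1$, where
$\e\ge0$ is small depending on $R$. Let $U$ and $U+y$ be the solutions in
Theorem \ref{wp} with inputs $X$ and $X+hG_\e g_1$. Then
$\|y\|_\UU\le C_Rh^{1/(m+1)}$.
\end{lemma}

\begin{proof}
We have $y=G_\e(\tilde cy+hg_1)$, where
$\tilde c=\int_0^1f'(U+\theta y)\,d\theta\le L-\vartheta|y|^m$. By
Lemma \ref{pot}(i) and \eqref{Gp}, $y\in L^\infty_TL^{\bar p}$. Let $p=4$
in case (A) and $p=\bar p$ in case (B), and put
$\Upsilon=\|y\|_{L^p(\mu_\e)}$. Test with $\min(|y|,j)^{p-2}y$ and let
$j\to\infty$, using monotone convergence. We find that $\Upsilon^p$ is
absolutely continuous and
\[
\tfrac1p(\Upsilon^p)'+\vartheta\|y\|_{p+m}^{p+m}+\|\g y\|_p^p
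\le L\Upsilon^p+h\int_D|g_1||y|^{p-1}.
\]
In case (A), the last term is at most
$\frac\vartheta2\|y\|_6^6+Ch^2\|g_1\|^2$. Gronwall's inequality gives
$\int_0^T\|y\|_6^6\,dt\le C_Rh^2$, as required.

In case (B), one of $\|y\|_p^p$ and $\e\|\g y\|_p^p$ is at least
$\frac12\Upsilon^p$. So, as long as $\e\Upsilon^m\le1$, the two damping
terms add up to at least $\vartheta\Upsilon^{p+m}$. Where $\Upsilon>0$,
multiply by $\Upsilon^{m+2-p}$ and use Young's inequality to get
\[
(\Upsilon^{m+2})'+\vartheta\Upsilon^{2m+2}
\le C\Upsilon^{m+2}+Ch^2\|g_1\|_p^2 .
\]
Hence $\sup\Upsilon^{m+2}+\int\Upsilon^{2m+2}dt\le C_Rh^2$ up to the first
time at which $\e\Upsilon^m=1$. This bound implies
$\e\Upsilon^m\le C_R\e^{2/(m+2)}<1$. So that time is never reached, and
the bound holds on $[0,T]$.
\end{proof}

\begin{lemma}\label{key}
Fix $M$ and $R$. Suppose that the value of $\Xi_\e$ is a point of $\cG$
plus $h$ times the vector \eqref{shift}, where $\|g_i\|_{\HH_i}\le R$.
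Suppose also that $g_1=0$ or that (F3) holds. Then
\[
\|\xi_\e-\rho_{\delta_\e}(u,g_2)\|_\cC\le\eta_\e,
\]
where $\eta_\e\to0$ is deterministic and independent of the point and of
$g_1,g_2$.
\end{lemma}

\begin{proof}
Let $X'_\e$ and $X'_0$ be the inputs built from the point of $\cG$ as in
\eqref{mild}. They are bounded in $\X$, and
$\|X'_\e-X'_0\|_\cC\le C\sqrt\e$. The solutions $u_\e$ and $u$ have inputs
\[
X'_\e+G_\e(hg_1+\delta_\e\g^*g_2)\qquad\text{and}\qquad X_0'+hG_0g_1 .
\]
The proof of \eqref{lip} applies to $u_\e/\delta_\e$ as well. So
truncating $g_2$ at height $j$ changes both $\xi_\e$ and
$\rho_{\delta_\e}(u,g_2)$ by at most $Cj^{1-2/p_2}$, uniformly in $\e$. We
may thus assume $|g_2|\le j$, and let constants depend on $j$.

The function $U=u+\delta_\e\rho_{\delta_\e}(u,g_2)$ solves the effective
equation with input $X_0'+G_0(hg_1+\delta_\e\g^*g_2)$. If $g_1=0$, then
$u_\e$ and $U$ are bounded in $\UU$, by \eqref{Gp} and \eqref{dom}. In
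general Lemma \ref{damp} gives
\[
\|u_\e\|_\UU+\|U\|_\UU\le Ch^{1/(m+1)}.
\]
So $\|f(U)\|_\cL\le Ch$, and $u_\e-U=\zeta+G_\e(\tilde c(u_\e-U))$ with
$\tilde c\le L$ and $\|\tilde c\|_{L^2_TL^n}\le Ch^{m/(m+1)}$. Here
\[
\zeta=X'_\e-X'_0+(G_\e-G_0)\big(f(U)+hg_1+\delta_\e\g^*g_2\big).
\]
By \eqref{GG}, $\|\zeta\|_\cC\le C(\sqrt\e+\e\sqrt\ell\,h)$. Since
$h\le\e^{-1/2}$, Lemma \ref{pot}(ii) yields
\[
\frac{\|u_\e-U\|_\cC}{\delta_\e}
\le Ch^{\frac m{m+1}}\big(h^{-1}+\sqrt{\e\ell}\big)
\le C\big(h^{-\frac1{m+1}}+\e^{\frac1{2m+2}}\sqrt\ell\big)\to0 .\qedhere
\]
\end{proof}

We now derive the bounds, starting with the conditional law
$\PP^1=\PP(\,\cdot\mid W_1)$. Fix $\alpha\ge0$ and a realization of $W_1$.
Consider those $\e$ for which $(Y_0,Y_\e)\in\cG^1$. We use
Lemma \ref{linz}, and Lemma \ref{key} with $g_1=0$.

Let $F\subset\cC$ be closed with $\inf_FI_u>\alpha$. The compact set
$\{I_u\le\alpha\}$ is at positive distance from $F$. Apply the first bound
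of \eqref{borell} to $Z_\e$, with $r=h\sqrt{2\alpha}$. Outside an event of
conditional probability at most $e^{-\alpha h^2}$, the distance from
$\xi_\e$ to that compact set tends to zero uniformly. So for small $\e$,
\begin{equation}\label{qu}
\PP^1(\xi_\e\in F)\le e^{-\alpha h^2}.
\end{equation}
Let $O\subset\cC$ be open with $\inf_OI_u<\alpha$. Choose $g$ with
$\rho(u,g)\in O$ and $\frac12\|g\|^2_{\HH_2}<\alpha$. For small $\e$, the
event $Z_\e\in\cG^2+hG_\e\g^*g$ forces $\xi_\e\in O$. The second bound of
\eqref{borell} then gives, for small $\e$,
\begin{equation}\label{ql}
\PP^1(\xi_\e\in O)\ge e^{-\alpha h^2}.
\end{equation}
In both cases the threshold for $\e$ depends on $W_1$ only through $u$.
The restriction to $\cG^1$ excludes probability at most $C/M$, and $M$ is
arbitrary.

For the unconditional law, assume (F2) and (F3). Let $F\subset\cL$ be
closed with $\inf_FJ>\alpha$. Apply the first bound of \eqref{borell} to
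the whole vector $\Xi_\e$, with $r=h\sqrt{2\alpha}$. Outside an event of
probability at most $e^{-\alpha h^2}$, Lemmas \ref{linz} and \ref{key}
place $\xi_\e$ within a vanishing deterministic distance of some
$\rho(u,g_2)$ with $\frac12\|g_2\|^2_{\HH_2}\le\alpha$. By
Lemma \ref{good}, this point lies in the compact set $\{J\le\alpha\}$,
which does not meet $F$. So $\PP(\xi_\e\in F)\le e^{-\alpha h^2}$ for
small $\e$.

Finally, let $O\subset\cL$ contain the ball of radius $2\eta$ around a
point $\phi$ with $J(\phi)<\alpha$. By \eqref{J}, there is $g$ with
$\frac12\|g\|^2_{\HH_2}<\alpha$ and
$\pi_0:=\PP(\|\rho(u,g)-\phi\|_\cL<\eta)>0$. Choose $M$ with
$C/M\le\pi_0/2$. For small $\e$ we have $\xi_\e\in O$ as soon as
\[
\|\rho(u,g)-\phi\|_\cL<\eta,\qquad(Y_0,Y_\e)\in\cG^1,\qquad
Z_\e\in\cG^2+hG_\e\g^*g .
\]
By independence and \eqref{borell},
$\PP(\xi_\e\in O)\ge\frac14\pi_0e^{-\alpha h^2}$. This completes the proof
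of the following theorem.

\begin{theorem}\label{main3} (\textbf{Large deviations principles})\\
Assume (F1) and ($\Sigma$), and let $\delta_\e$ be as above.

\emph{(i)} Conditionally on $W_1$, the family $(u_\e-u)/\delta_\e$
satisfies the large deviations principle in $C([0,T];L^2(D))$, with speed
$\delta_\e^2/\e$ and good rate function $I_u$, in the following sense. For
every closed $F$, every open $O$ and every $\alpha\ge0$, the probability
that $\inf_FI_u>\alpha$ and \eqref{qu} fails tends to zero. So does the
probability that $\inf_OI_u<\alpha$ and \eqref{ql} fails.

\emph{(ii)} If (F2) and (F3) also hold, then the laws of
$(u_\e-u)/\delta_\e$ satisfy the large deviations principle in
$L^2(0,T;L^2(D))$, with speed $\delta_\e^2/\e$ and good rate function $J$.
\end{theorem}

Call $Q_1$ \emph{nondegenerate} if the span of the $q_{1j}$ is dense in
$H$ in case (A), and in every $L^p(D)$, $p<\infty$, in case (B).

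\begin{coro}\label{univ}
In Theorem \ref{main3}(ii), let $\delta_\e\to0$ and let $Q_1$ be
nondegenerate. Put $L_*=\max f'$. Then $J$ is the lower semicontinuous
envelope on $\cL$ of
\[
J_*(\phi)=\inf\big\{\tfrac12\|g\|^2_{\HH_2}:\
\phi=G_0(a\phi+\g^*g)\text{ for some bounded }a(t,x)\le L_*\big\}.
\]
If $Q_2\ne0$, there is no admissible $U$ for which the laws of $\xi_\e$
satisfy the large deviations principle in $\cL$ with speed $h^2$ and rate
function $I_U$.
\end{coro}

\begin{proof}
By Lemma \ref{pot}, the solution of $\phi=G_0(a\phi+\g^*g)$ depends
continuously on $a\le L_*$, for the norm of $L^2_TL^n$. Truncating $f'(u)$
from below shows that $J$ is at least the envelope of $J_*$.

For the converse it suffices to show that, with positive probability,
$f'(u)$ lies in any given $L^2_TL^n$ neighbourhood of a bounded
$a\le L_*$. By (F3), $f'$ has range $(-\infty,L_*]$. So $a=f'(U)$ for some
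bounded measurable $U$. This $U$ is the solution with the bounded input
$X=U-G_0f(U)$. By Lemma \ref{pot}(i),
\[
|u-U|\le|X_0-X|+e^{LT}G_0|f(U+X_0-X)-f(U)| .
\]
So if $X_0$ is close to $X$ in $\X$, then $u$ is close to $U$ in $\UU$,
and $f'(u)$ is close to $a$. The support of the Gaussian vector $Y_0$ in
$\X$ is the closure of $G_0\HH_1$. By nondegeneracy it contains
$\varphi=G_0(\p_t\varphi-\Delta\varphi)$ for all
$\varphi\in C_c^\infty((0,T)\times D)$. Hence it is all of $\X$, and the
formula for $J$ follows.

Now let $q\ne0$ be one of the $q_{2j}$, and put $g=q\mathbf 1_{(0,T/2)}$.
Let $\phi$ solve $\phi=G_0(L_*\phi+\g^*g)$. Expanding in the
eigenfunctions of $\cA_0$, whose traces span a dense subspace of $K$,
shows that $\phi(T/2)\ne0$. Take $a=L_*$ before time $T/2$ and $a=-k$
afterwards. As $k\to\infty$, the corresponding solutions converge in $\cL$
to $\phi\mathbf 1_{(0,T/2)}$. So $J$ is finite at this discontinuous path,
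whereas every $I_U$ is infinite there. The last claim follows from the
uniqueness of rate functions.
\end{proof}

\end{document}
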